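# Renormalon Ambiguities in NRQCD Matrix Elements for All Partial Waves and to All Orders in the Velocity

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the renormalon ambiguities of the color-singlet quark-antiquark operators of NRQCD in the bubble-chain model, for arbitrary spin, orbital angular momentum and quark masses, and to all orders in the heavy-quark velocity. The ambiguities at $u=1/2$ and $u=1$ are given in closed form by two process-independent mixing operators. The first contains the four S-wave results of Bodwin and Chen as special cases. The second shows that a $u=1$ renormalon occurs at leading order in the velocity in the ${}^1S_0$ channel and in every P-wave channel. We also show that every renormalon at $u>0$ cancels between the matrix elements and the short-distance coefficients of the quark-antiquark operators in exclusive annihilation into colorless particles. We apply the results to $\chi_{cJ}\to\gamma\gamma$, to the $B_c$ decay constant, and to the Gremm-Kapustin relation.

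## I. INTRODUCTION

Most predictions of Quantum Chromodynamics (QCD) for heavy quarkonium rest on a separation of scales. In Nonrelativistic QCD (NRQCD) [1], an annihilation amplitude is expanded in local operators. The coefficients describe distances of order $1/m$, where $m$ is the heavy-quark mass, and are computed as series in $\alpha_s$. The matrix elements describe the bound state and are ordered by powers of the heavy-quark velocity $v$. In dimensional regularization the series for the coefficients diverge factorially. The corresponding singularities in the Borel variable $u$, the renormalons, leave the coefficients ambiguous by powers of $\Lambda_{\rm QCD}/m$ [2]. The matrix elements must then carry compensating ambiguities.

Braaten and Chen [3] computed the large-$N_f$ Borel transforms of the leading coefficients for S-wave annihilation and inferred the $u=1/2$ ambiguities of four matrix elements. Bodwin and Chen [4] computed those four ambiguities directly in NRQCD and confirmed the cancellation. Later work has treated bubble chains in the final-state gluons of $\eta_c$ decay [5], the $\overline{\rm MS}$ wave functions at the origin [6], and renormalons in the quarkonium potential [7]. To our knowledge, the ambiguities of the color-singlet annihilation matrix elements have not been computed for nonzero orbital angular momentum, for unequal masses, at higher orders in $v$, or at $u>1/2$.

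In this paper we remove these four restrictions. Our main results are Eqs. (9), (31) and (37), which give the $u=1/2$ and $u=1$ ambiguities of every color-singlet quark-antiquark operator. For the higher renormalons we establish the cancellation and give a finite procedure for each residue. As in Ref. [4], we work in the bubble-chain model and use quark-antiquark external states. Hence, we determine the mixing of any bilinear into the operators that contain no gluon field strength, but not its mixing into those that do.

Several ingredients come from earlier work. We define the ambiguities by comparison with a cutoff scheme, as in Ref. [4], and the logic of the cancellation is that of Heavy-Quark Effective Theory [8]. Bodwin, Chung, Lee and Yu [9] obtained one-loop NRQCD amplitudes to all orders in $v$ by expanding QCD integrands. Makarov, Melnikov, Nason and Ozcelik [10] used the Low-Burnett-Kroll theorem [11] to find the terms linear in a gluon mass in open heavy-quark production, and we use the Ward identity in the same way. They take the gluon mass to zero at fixed velocity. NRQCD matching requires the opposite order of limits, which gives a different answer.

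Section II relates renormalons to a gluon mass. In Sec. III we define the operators and establish the cancellation. Section IV contains the method for computing the residues, which we apply at $u=1/2$ in Sec. V and at $u=1$ in Sec. VI. Explicit results and checks appear in Sec. VII. We discuss the Gremm-Kapustin relation in Sec. VIII and summarize in Sec. IX.

## II. RENORMALONS AND THE GLUON MASS

In the bubble-chain model, the Borel transform of a one-gluon correction is obtained by replacing $\alpha_s/(-l^2)$ with $\hat\mu^{2u}/(-l^2)^{1+u}$. Here $u=\beta_0t$, $t$ is conjugate to $1/\alpha_s(\mu)$, $\beta_0=(33-2N_f)/(12\pi)$, and $\hat\mu=e^{5/6}\mu$ in the $\overline{\rm MS}$ scheme. Minimal subtractions add only terms that are regular at $u>0$ [2].

Let $\alpha_sF(\lambda)$ be the one-loop correction computed with a gluon of mass $\lambda$. Both $F$ and the Borel transform $\tilde F$ are determined by a distribution $w$ in the gluon virtuality [12]:

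$$
F(\lambda)=\int_0^\infty dQ^2\,\frac{w(Q)}{Q^2+\lambda^2},\qquad 
\tilde F(u)=\int_0^\infty\frac{dQ^2}{Q^2}\Big(\frac{\hat\mu^2}{Q^2}\Big)^{u}w(Q). \tag{1}
$$

Divergent endpoints are defined by analytic continuation. A term $w_kQ^k$ at small $Q$ produces a pole $2w_k\hat\mu^k/(k-2u)$ in $\tilde F$. It produces in $F$ the term

$$
(-1)^{(k+1)/2}\pi w_k\lambda^k\quad(k\text{ odd}),\qquad (-1)^{k/2+1}w_k\lambda^k\ln\lambda^2\quad(k\text{ even}). \tag{2}
$$

Integer powers of $\lambda^2$ do not contribute to $w$. We call the terms (2) nonanalytic, and we write $\doteq$ for equality of nonanalytic terms.

In the convention of Refs. [3,4], the ambiguity that results from the pole at $u=k/2$ is

$$
-\frac{2\pi K}{\beta_0}\,w_k\hat\Lambda^k,\qquad \hat\Lambda=e^{5/6}\Lambda_{\rm QCD}, \tag{3}
$$

where the constant $K$ specifies the change of contour. We set $a=C_F\alpha_s$. The pole mass contains the term $-a\lambda/2$, and so its ambiguity is the known one [13],

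$$
\Delta m=-KC_F\hat\Lambda/\beta_0 . \tag{4}
$$

## III. NRQCD FACTORIZATION AND THE CANCELLATION OF RENORMALONS

### A. Operators and amplitudes

Let $\psi$ annihilate a quark of mass $m_1$, and let $\chi^\dagger$ annihilate an antiquark of mass $m_2$. For a $2\times2$ spin matrix $f(\mathbf p)$ with polynomial entries, define

$$
\mathcal O_f=\chi^\dagger f\big(-\tfrac i2\overleftrightarrow{\mathbf D}\big)\psi , \tag{5}
$$

with the covariant derivatives symmetrized. Every color-singlet bilinear is a combination of the $\mathcal O_f$, operators that contain a field strength, total spatial derivatives, and operators that vanish by the equations of motion. The last two classes have no matrix elements in a state at rest.

The external momenta are $p_1=(E_1,\mathbf p)$ and $p_2=(E_2,-\mathbf p)$. We use the abbreviations

$$
p=|\mathbf p|,\quad W=E_1+E_2,\quad M=m_1+m_2,\quad \omega=p_1\!\cdot p_2=m_1m_2\cosh\eta,\quad pW=m_1m_2\sinh\eta . \tag{6}
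$$

The tree-level matrix element of $\mathcal O_f$ is $\zeta^\dagger f(\mathbf p)\xi$, where $\xi$ and $\zeta$ are Pauli spinors. Functions of $\mathbf p$ are understood as power series.

We consider QCD amplitudes in which the pair annihilates into colorless particles through a vertex that contains no gluon at tree level. We require the only singular configuration of the one-loop integrals that involves a massless gluon to be $l=0$. This is the condition under which the factorization formula applies. It holds for local currents, and for decays into hard photons and leptons at nonexceptional momenta.

### B. Ambiguities of the matrix elements

Matrix elements that are defined with a cutoff are free of renormalons [4]. The ambiguities therefore reside in the conversion from a cutoff to dimensional regularization, which can be computed in free quark states.

We use a cutoff $Q<\Lambda_c$ on the gluon virtuality, which is gauge invariant at this order. After expansion in $\mathbf p$ and $1/m_i$, the NRQCD distribution $w$ is a sum of pure powers. Each power contributes

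$$
\int_{\Lambda_c^2}^\infty\frac{dQ^2}{Q^2}\Big(\frac{\hat\mu^2}{Q^2}\Big)^{u}w_kQ^k
=-\frac{2w_k\Lambda_c^k}{k-2u}\Big(\frac{\hat\mu}{\Lambda_c}\Big)^{2u} \tag{7}
$$

to the dimensionally regulated matrix element minus the cutoff one. The residue does not depend on $\Lambda_c$, and the resulting ambiguity is the negative of (3).

Define linear operators $\mathcal D_1$ and $\mathcal D_2$ by writing the NRQCD matrix element of $\mathcal O_f$, computed with a gluon mass, as

$$
f+a\Big[\cdots+\lambda\,\mathcal D_1f+\frac{\lambda^2\ln\lambda^2}{4\pi}\,\mathcal D_2f+\cdots\Big]. \tag{8}
$$

Then Eqs. (2)–(4) and (7) give

$$
\boxed{\;\Delta\langle\mathcal O_f\rangle=2\Delta m\,\langle\mathcal O_{\mathcal D_1f}\rangle+\frac{KC_F\hat\Lambda^2}{2\beta_0}\,\langle\mathcal O_{\mathcal D_2f}\rangle+O(\hat\Lambda^3)\;} \tag{9}
$$

up to field-strength operators on the right side.

### C. Cancellation at all positive $u$

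The argument has three steps.

First, consider the nonanalytic terms in the QCD amplitude. By our condition on the process, loop momenta away from $l=0$ give a function that is analytic in $\lambda^2$. Near $l=0$ the annihilation vertex can be Taylor expanded, and each further power of $l$ delays the first nonanalytic term by one power of $\lambda$. To any given order, then, the vertex can be replaced by a polynomial. That is, it can be replaced by a finite sum of gauge-invariant local Dirac bilinears.

Second, expand in $\mathbf p$ and integrate over $l_0$ by residues. The remaining spatial integral depends on $\lambda$ and on the quark masses. Its expansion at small $\lambda$ is the sum of two dimensionally regulated parts [14]. In one part the integrand is Taylor expanded in $\lambda^2$, and there are no nonanalytic terms. In the other it is expanded in $\mathbf l/m_i$ and $\lambda/m_i$. In that part, the poles at $|l_0|\sim2m_i$ give polynomials in $\mathbf l$, which integrate to zero.

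Third, apply the Foldy-Wouthuysen transformation. Order by order in $1/m_i$, it is a local, gauge-covariant and invertible change of variables. It turns the Dirac Lagrangian into the tree-level NRQCD Lagrangian, plus decoupled fields that account for the poles at $|l_0|\sim 2m_i$. It turns the Dirac bilinears into the tree-level factorization formula $\sum_nC_n^{(0)}\mathcal O_n$, field-strength operators included. A local change of variables does not alter dimensionally regulated on-shell matrix elements. Hence, the second part of the expansion is the NRQCD one-loop matrix element of $\sum_nC^{(0)}_n\mathcal O_n$, evaluated with the prescription of Refs. [4,9].

It follows that, for every $k$,

$$
w_k^{\rm QCD}(\mathbf p)=\sum_nC_n^{(0)}\,w_k^{(n)}(\mathbf p), \tag{10}
$$

where $w^{(n)}$ is the NRQCD distribution for $\mathcal O_n$, and the states are normalized nonrelativistically on both sides. By dimensional analysis, the sum is finite at each order in $\mathbf p$. The $C_n^{(0)}$ are functions of the masses in the Lagrangian, which we take to be renormalon free.

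With the Borel-transformed propagator, the NRQCD loops in the matching condition are scaleless. The coefficients of the $\mathcal O_f$ are therefore the Taylor coefficients of the QCD amplitude, and their pole at $u=k/2$ is $2w_k^{\rm QCD}\hat\mu^k/(k-2u)$. By Eqs. (7) and (10), the matrix elements contribute the opposite pole. Thus, every renormalon at $u>0$ cancels, at every order in $v$.

The third step can also be read backward: each $\mathcal O_f$ equals a series of Dirac bilinears. We may therefore compute the NRQCD quantities $\mathcal D_1$ and $\mathcal D_2$ with Dirac propagators and a general polynomial vertex.

## IV. METHOD FOR COMPUTING THE RESIDUES

### A. The one-loop amplitude

Let $\Gamma(l)$ be the vertex for incoming momenta $p_1+l$ and $p_2-l$. The tree amplitude is

$$
\mathcal A=\bar v_2\Gamma(0)u_1=\zeta^\dagger G(\mathbf p)\xi,\qquad G=\sqrt{4E_1E_2}\,f .
$$

Every diagram has the color factor $C_F$, and the $l^\mu l^\nu$ terms in the gluon propagator cancel. With $d_1=l^2+2p_1\!\cdot l$ and $d_2=l^2-2p_2\!\cdot l$, the correction is

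$$
\frac a{4\pi}\int\frac{d^4l}{i\pi^2}\frac1{l^2-\lambda^2}\Big[\frac N{d_1d_2}+\frac{N_1}{d_1}+\frac{N_2}{d_2}+N_0\Big]+\tfrac12(\delta Z_1+\delta Z_2)\mathcal A , \tag{11}
$$

$$
\begin{aligned}
N&=\bar v_2(\gamma^\mu\not{l}-2p_2^\mu)\,\Gamma(l)\,(2p_{1\mu}+\not{l}\gamma_\mu)u_1,\\
N_1&=\bar v_2\,\Gamma_1^\mu(l)\,(2p_{1\mu}+\not{l}\gamma_\mu)u_1,\qquad
N_2=\bar v_2(\gamma_\mu\not{l}-2p_{2\mu})\,\Gamma_2^\mu(l)\,u_1 .
\end{aligned} \tag{12}
$$

In addition, the external legs lie on the corrected mass shells. The vertex $\Gamma_i^\mu$ describes a gluon that runs from leg $i$ into the operator, and $N_0$ describes a gluon with both ends in the operator.

The Ward identity reads $l_\mu\Gamma_i^\mu(l)=\Gamma(0)-\Gamma(l)$. Furthermore, a constant gauge field only shifts the argument of $\Gamma$. Therefore,

$$
\Gamma_i^\mu(l)=-\partial^\mu\Gamma-\tfrac12\,l\!\cdot\!\partial\,\partial^\mu\Gamma+S_i^{\mu\nu}l_\nu+O(l^2),\qquad N_0(0)=\tfrac12\bar v_2\,\partial^2\Gamma\,u_1 . \tag{13}
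$$

Derivatives are taken with respect to $l$ at $l=0$. The antisymmetric tensors $S_i^{\mu\nu}$ come from field-strength terms.

With $D_x=x^2m^2+(1-x)\lambda^2$, the standard one-loop self-energy gives

$$
\begin{aligned}
\delta m&\doteq-\frac{am}{2\pi}\int_0^1dx\,(1+x)\ln D_x\doteq-\frac{a\lambda}2+O(\lambda^3),\\
\delta Z&\doteq\frac a{2\pi}\int_0^1dx\Big[(1-x)\ln D_x+\frac{2x(1-x^2)m^2}{D_x}\Big]\doteq-\frac a{2\pi}\ln\lambda^2+\frac{3a\lambda}{4m}+O(\lambda^3).
\end{aligned} \tag{14}
$$

Neither quantity contains a term $\lambda^2\ln\lambda^2$.

### B. Reduction to scalar integrals

Let $I_0$, $I_i$ and $I_{12}$ be the integrals $\int d^4l/[i\pi^2(l^2-\lambda^2)]$ of $1$, $1/d_i$ and $1/(d_1d_2)$. The first two are elementary:

$$
I_0\doteq-\lambda^2\ln\lambda^2,\qquad I_i\doteq-\frac{\pi\lambda}{m_i}\sqrt{1-\frac{\lambda^2}{4m_i^2}}+\frac{I_0}{2m_i^2}. \tag{15}
$$

For the third, Feynman parameters give

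$$
I_{12}=-\frac1W\sum_{i=1}^2\int_0^{E_i}dx\int_0^1\frac{y\,dy}{y^2r^2+(1-y)\lambda^2},\qquad r^2=x^2-p^2 . \tag{16}
$$

We need it for $2p<\lambda\ll m_i$. Set $p=i\kappa$ and write $\int_0^{E_i}=\int_0^\infty-\int_{E_i}^\infty$.

The first double integral equals $(\pi/2\kappa)\ln(1+2\kappa/\lambda)$. Its part that is odd in $\kappa$ contains only integer powers of $\lambda^2$. Its even part is $(\pi/2p)\arctan(2p/\lambda)$.

In the second double integral $r\ge m_i$, and the $y$ integral equals

$$
\frac1{2r^2}\Big[\ln\frac{r^2}{\lambda^2}+\frac{\lambda\arccos(\lambda/2r)}{\sqrt{r^2-\lambda^2/4}}\Big].
$$

Only the constant $\pi/2$ in the arccosine contributes odd powers of $\lambda$. Thus,

$$
I_{12}\doteq-\frac{\pi}{pW}\arctan\frac{2p}\lambda-\frac{\eta\ln\lambda^2}{2pW}+\frac{\pi\lambda}{4W}\sum_i\int_{E_i}^\infty\frac{dx}{r^2\sqrt{r^2-\lambda^2/4}} . \tag{17}
$$

At $\lambda=0$ the last integral is $1/[m_i(E_i+m_i)]$.

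To treat the numerators, introduce

$$
t_1=-\frac{(p,\,E_1\hat{\mathbf p})}{2pW},\qquad t_2=\frac{(p,\,-E_2\hat{\mathbf p})}{2pW}. \tag{18}
$$

These vectors satisfy $p_i\cdot t_i=0$ and $2p_1\!\cdot t_2=-2p_2\!\cdot t_1=1$. The component of $l$ in the plane of $p_1$ and $p_2$ is

$$
l_\parallel=(d_1-l^2)t_2+(d_2-l^2)t_1 .
$$

After an average over the azimuth about $\mathbf p$, the numerator $N$ is a polynomial in $l^2$, $d_1$ and $d_2$. We may set $l^2=\lambda^2$, because the difference cancels the gluon propagator. The value $n(\lambda^2)$ of this polynomial at $d_1=d_2=0$ multiplies $I_{12}$.

All other terms in Eq. (11) have at most one heavy propagator. Tensor reduction [15] expresses them through $I_i$ and $I_0$, with coefficients that are polynomials in $\lambda^2$. In particular,

$$
\int\frac{d^4l}{i\pi^2}\frac{l^\mu}{(l^2-\lambda^2)\,d_{1,2}}\doteq\pm\frac{p_{1,2}^\mu}{2m_{1,2}^2}\,(I_0-\lambda^2I_{1,2}), \tag{19}
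$$

and the tensors of higher rank are $O(\lambda^3)$.

This reduction yields any $w_k$, for any operator, in a finite number of steps. It generates only terms of the form (2). Hence, all singularities at $u>0$ are simple poles at integers and half-integers.

### C. The on-shell kernel

At $d_1=d_2=0$, both intermediate quarks are on shell. Their relative momentum $\mathbf k$ has $|\mathbf k|=p$ and $\hat{\mathbf k}\cdot\hat{\mathbf p}=1+\lambda^2/(2p^2)$. Inserting spin sums, we see that $n$ is the azimuthal average of $-J_2^\mu G(\mathbf k)J_{1\mu}$. Here and below we suppress the Pauli spinors. With $E_i^\pm=E_i\pm m_i$, the quark and antiquark currents are

$$
\begin{aligned}
J_1^0&=E_1^++E_1^-\,\boldsymbol\sigma\!\cdot\!\hat{\mathbf k}\,\boldsymbol\sigma\!\cdot\!\hat{\mathbf p}, &
\mathbf J_1&=\boldsymbol\sigma\,(\boldsymbol\sigma\!\cdot\!\mathbf p)+(\boldsymbol\sigma\!\cdot\!\mathbf k)\,\boldsymbol\sigma,\\
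J_2^0&=E_2^++E_2^-\,\boldsymbol\sigma\!\cdot\!\hat{\mathbf p}\,\boldsymbol\sigma\!\cdot\!\hat{\mathbf k}, &
\mathbf J_2&=-(\boldsymbol\sigma\!\cdot\!\mathbf p)\,\boldsymbol\sigma-\boldsymbol\sigma\,(\boldsymbol\sigma\!\cdot\!\mathbf k).
\end{aligned} \tag{20}
$$

Define spin operators on matrices by $\boldsymbol\sigma_1G=-G\boldsymbol\sigma$ and $\boldsymbol\sigma_2G=\boldsymbol\sigma G$. Let $s_i=\boldsymbol\sigma_i\cdot\hat{\mathbf p}$ and $\Sigma=\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$. The azimuthal average multiplies a spherical harmonic of degree $L$ by the Legendre polynomial $P_L$. Regarding $L$ as an operator, we obtain

$$
n(\lambda^2)=-\mathcal T\Big[P_L\Big(1+\frac{\lambda^2}{2p^2}\Big)\Big]G, \tag{21}
$$

where, for any function $\phi$ of $L$,

$$
\begin{aligned}
\mathcal T[\phi]={}&E_1^+E_2^+\,\phi+E_1^-E_2^+\,s_1\phi s_1+E_1^+E_2^-\,s_2\phi s_2+E_1^-E_2^-\,s_1s_2\phi s_1s_2\\
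&+p^2\,(s_1s_2\Sigma\phi+\Sigma\phi s_1s_2+s_1\Sigma\phi s_2+s_2\Sigma\phi s_1).
\end{aligned} \tag{22}
$$

This operator conserves parity and the total angular momentum $J$. Let $j=J(J+1)$, and let $Y_J$ be a spherical harmonic. We label the two parity sectors by $\varepsilon$ and use the bases

$$
\varepsilon=+1:\ \Big(\boldsymbol\sigma\!\cdot\!\hat{\mathbf p}\,Y_J,\ \frac{p\,\boldsymbol\sigma\!\cdot\!\nabla Y_J}{\sqrt j}\Big),\qquad
\varepsilon=-1:\ \Big(Y_J,\ \frac{\boldsymbol\sigma\!\cdot\!\mathbf L\,Y_J}{\sqrt j}\Big). \tag{23}
$$

For $J=0$ only the first element of each pair exists. The second pair consists of the singlet and the triplet with $L=J$. In the first pair, the states with $L=J-1$ and $L=J+1$ are proportional to $(\sqrt J,\sqrt{J+1})$ and $(-\sqrt{J+1},\sqrt J)$.

The operator $s_1$ maps each pair onto minus the other pair, and $s_1s_2=\mathrm{diag}(-1,1)$ in both sectors. Also, $\Sigma=1$ for $\varepsilon=+1$, and $\Sigma=\mathrm{diag}(-3,1)$ for $\varepsilon=-1$. Write the matrix of $\phi(L)$ on the first pair as $\phi(J)+X$. Then, in both sectors,

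$$
\mathcal T[\phi]=4\omega\,\phi(J)+2\begin{pmatrix}X_{11}(E_1E_2+\varepsilon m_1m_2-p^2)&X_{12}(E_1m_2+\varepsilon E_2m_1)\\ X_{12}(E_1m_2+\varepsilon E_2m_1)&X_{22}(E_1E_2+\varepsilon m_1m_2+p^2)\end{pmatrix}. \tag{24}
$$

In particular, $\mathcal T[1]=4\omega$. The two other cases that we need are

$$
\phi=L:\ X=\frac1{2J+1}\begin{pmatrix}1&-2\sqrt j\\-2\sqrt j&-1\end{pmatrix},\qquad
\phi=L(L+1):\ X=\begin{pmatrix}2&-2\sqrt j\\-2\sqrt j&0\end{pmatrix}. \tag{25}
$$

## V. COMPUTATION OF THE $u=1/2$ RENORMALON

We begin with the term $nI_{12}$. The arctangent in Eq. (17) contains all negative odd powers of $\lambda$, so every power of $\lambda^2$ in $n$ can contribute to the linear term. For a polynomial $h$, a comparison of monomials shows that the coefficient of $\lambda$ in $h(\lambda^2)\arctan(2p/\lambda)$ is

$$
\int_0^{2p}\frac{dq}{q^2}\,\big[h(0)-h(-q^2)\big].
$$

In our case the integral is

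$$
\int_0^{2p}\frac{dq}{q^2}\Big[1-P_L\Big(1-\frac{q^2}{2p^2}\Big)\Big]=\frac Lp . \tag{26}
$$

To see this, multiply by $z^L$ and sum over $L$, using the generating function $[(1-z)^2+zq^2/p^2]^{-1/2}$. The integral is then elementary and equals $z/[p(1-z)^2]$.

Including the last term of Eq. (17), we find that $nI_{12}$ contributes

$$
a\lambda\Big\{\frac{\mathcal T[L]}{4p^2W}-\frac\omega{4W}\sum_i\frac1{m_i(E_i+m_i)}\Big\}G . \tag{27}
$$

Next consider the terms with one heavy propagator. By Eqs. (15) and (19), their contribution at order $\lambda$ is

$$
-\sum_i\frac{a\lambda}{4m_i}\big[t_i\!\cdot\!\partial N+N_i\big]_{l=0}.
$$

Choose the $z$ axis along $\mathbf p$, and let $\alpha_z=\gamma^0\gamma^z$. Equation (18) implies that

$$
\begin{aligned}
2\omega t_1+p_1&=2m_1^2t_2, & \not{p}_1\not{t}_1&=\frac{m_1^2\alpha_z}{2pW}, & \not{t}_1\not{p}_2&=-\frac12-\frac{\omega\alpha_z}{2pW},\\
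2\omega t_2-p_2&=2m_2^2t_1, & \not{t}_2\not{p}_2&=-\frac{m_2^2\alpha_z}{2pW}, & \not{p}_1\not{t}_2&=\frac12+\frac{\omega\alpha_z}{2pW}.
\end{aligned} \tag{28}
$$

Through first order in the explicit factors of $l$,

$$
N=\bar v_2\big[-4\omega\Gamma(l)+2\not{p}_1\not{l}\,\Gamma-2\Gamma\not{l}\not{p}_2\big]u_1 ,
$$

and $N_1(0)=-2\bar v_2\,p_1\!\cdot\!\partial\Gamma\,u_1$. The term $i=1$ is therefore

$$
a\lambda\,\bar v_2\Big[m_1t_2\!\cdot\!\partial\Gamma-\frac{m_1}{4pW}\alpha_z\Gamma-\frac{\omega}{4pWm_1}\Gamma\alpha_z-\frac{\Gamma}{4m_1}\Big]u_1 . \tag{29}
$$

We compare this with the change in $\mathcal A$ when the mass of external leg 1 is raised by $a\lambda/2$ at fixed total momentum. The relative momentum then shifts by $a\lambda m_1t_2$. The two rapidities shift by

$$
\delta\eta_1=-\frac{a\lambda\omega}{2pWm_1},\qquad \delta\eta_2=-\frac{a\lambda m_1}{2pW}.
$$

The spinors change by $\delta u_1=[\tfrac12\delta\eta_1\alpha_z+a\lambda/(4m_1)]u_1$ and $\delta\bar v_2=\tfrac12\delta\eta_2\,\bar v_2\alpha_z$. Hence, the expression (29) equals that change in $\mathcal A$, minus $a\lambda\mathcal A/(2m_1)$. The term $i=2$ is obtained by exchanging the legs.

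These mass shifts undo the shift $\delta m=-a\lambda/2$ in Eq. (14). The tree amplitude is thus evaluated with the Lagrangian masses, but at the physical total energy. The remainder combines with $\delta Z_i/2$ to give $-a\lambda\mathcal A/(8m_i)$ for each leg.

Finally, we express the result in terms of $f=G/\sqrt{4E_1E_2}$ and the physical momentum. Raising both masses by $a\lambda/2$ at fixed $W$ gives

$$
\delta p=-\frac{a\lambda\,(m_1E_2+m_2E_1)}{2pW},\qquad \delta\ln\sqrt{E_1E_2}=-\frac{a\lambda\,(m_1-m_2)^2M}{4W^2E_1E_2}. \tag{30}
$$

Adding all of the contributions, we obtain

$$
\boxed{\;\mathcal D_1=-\frac{m_1E_2+m_2E_1}{2pW}\frac\partial{\partial p}+\frac{\mathcal T[L]}{4p^2W}-\sum_{i=1}^2\Big[\frac1{8m_i}+\frac{\omega}{4Wm_i(E_i+m_i)}\Big]-\frac{(m_1-m_2)^2M}{4W^2E_1E_2}\;} \tag{31}
$$

with $\mathcal T[L]$ given by Eqs. (24) and (25).

The first two terms are separately singular at $p=0$. On a function that behaves as $p^L$, they give $\mp m_1m_2L/(Mp^2)$, and the singularities cancel, as locality requires. The tensors $S_i^{\mu\nu}$ have not entered, so the ordering of the derivatives in Eq. (5) is immaterial.

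## VI. COMPUTATION OF THE $u=1$ RENORMALON

Since $P_L'(1)=L(L+1)/2$, Eqs. (14), (17) and (21) give

$$
\mathcal D_2=\frac{\eta\,\mathcal T[L(L+1)]}{8p^3W}-\mathcal R . \tag{32}
$$

Here $\mathcal RG$ is the coefficient of $I_0$ that remains after $I_i\to I_0/(2m_i^2)$, evaluated at $\lambda=0$.

According to Eq. (19), the monomials in $N$ contribute to this coefficient as follows:

$$
d_1\to\frac1{2m_2^2},\quad d_2\to\frac1{2m_1^2},\quad d_1d_2\to1,\quad d_1^2\to-\frac\omega{m_2^2},\quad d_2^2\to-\frac\omega{m_1^2}.
$$

Higher monomials do not contribute. These rules replace $l_\parallel^\mu$ by $b^\mu$ and $l_\parallel^\mu l_\parallel^\nu$ by $H^{\mu\nu}$, where

$$
b=\frac{t_1}{2m_1^2}+\frac{t_2}{2m_2^2},\qquad 
H^{\mu\nu}=-\frac1{4m_1m_2}\Big(\frac{p_2^\mu p_1^\nu}{m_1m_2}-e_2^\mu e_1^\nu\Big), \tag{33}
$$

with $e_1=(p,E_1\hat{\mathbf p})/m_1$ and $e_2=(p,-E_2\hat{\mathbf p})/m_2$. The tensor $H$ is symmetric and traceless. Terms that are quadratic in the transverse momentum therefore drop out, because $l_\perp^2=-l_\parallel^2$ at $l^2=0$. We find that

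$$
\mathcal RG=\Big[\big(b\!\cdot\!\partial+\tfrac12H^{\mu\nu}\partial_\mu\partial_\nu\big)N+\frac{1+p_1\!\cdot\!\partial}{2m_1^2}N_1+\frac{1-p_2\!\cdot\!\partial}{2m_2^2}N_2+N_0\Big]_{l=0}. \tag{34}
$$

The tensors $S_i^{\mu\nu}$ are contracted with $p_{i\mu}p_{i\nu}$, and so they drop out here as well.

We insert Eqs. (12) and (13) and sort the terms by the number of derivatives of $\Gamma$. An index $c$ runs over the two transverse directions.

*Two derivatives.* These are contracted with

$$
\tfrac12g-2\omega H-\frac{p_1p_1}{2m_1^2}-\frac{p_2p_2}{2m_2^2}.
$$

This tensor annihilates $p_1$ and $p_2$, because $H\cdot p_1=-p_2/(4m_2^2)$ and $H\cdot p_2=-p_1/(4m_1^2)$. Only $-\tfrac12\nabla_c\nabla_c\Gamma$ remains.

*One derivative.* By the same two relations, the Dirac structures that multiply longitudinal derivatives cancel between $N$ and the $N_i$. By Eq. (28), the terms without additional Dirac matrices sum to $-2(t_1+t_2)\cdot\partial\Gamma=\nabla_z\Gamma/p$. The transverse terms come from the $N_i$ and simplify through the Dirac equation.

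*No derivative.* The term $b\cdot\partial N$ is evaluated with Eq. (28). In $H^{\alpha\beta}\gamma^\mu\gamma_\alpha\Gamma\gamma_\beta\gamma_\mu$, the longitudinal values of $\mu$ do not contribute, since $H$ is traceless. For the transverse values we use $\not{e}_1u_1=\alpha_zu_1$ and $\bar v_2\not{e}_2=-\bar v_2\alpha_z$.

The sum of the three groups is

$$
\begin{aligned}
\mathcal RG=\bar v_2\Big[&-\tfrac12\nabla_c\nabla_c\Gamma+\frac{\nabla_z\Gamma}p+\frac{\nabla_c\Gamma\,\gamma^c}{2m_1}+\frac{\gamma^c\nabla_c\Gamma}{2m_2}+\Big(\frac1{2m_1^2}+\frac1{2m_2^2}\Big)\Gamma\\
&+\frac{E_1\Gamma\alpha_z}{2pm_1^2}+\frac{E_2\,\alpha_z\Gamma}{2pm_2^2}-\frac{\gamma^c\Gamma\gamma^c-\alpha_z\gamma^c\Gamma\gamma^c\alpha_z}{4m_1m_2}\Big]u_1 .
\end{aligned} \tag{35}
$$

The first two terms are $-1/2$ times the Laplacian on the sphere of radius $p$. That is, they equal $\mathbf L^2\Gamma/(2p^2)$.

Two vertices with the same $G$ differ by terms that vanish by the equations of motion and by field-strength terms. Neither kind contributes. We may therefore take $\Gamma$, in the Dirac representation, to have only a lower-left block, equal to $-G/\sqrt{E_1^+E_2^+}$. With $x_i=p/E_i^+$, the factors in Eq. (35) then become

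$$
\begin{aligned}
\Gamma\gamma^c&\to x_1G\sigma^c\sigma^z, & \Gamma\alpha_z&\to x_1G, & \Gamma\gamma^c\alpha_z&\to G\sigma^c\sigma^z,\\
\gamma^c\Gamma&\to x_2\sigma^z\sigma^cG, & \alpha_z\Gamma&\to x_2G, & \alpha_z\gamma^c\Gamma&\to\sigma^z\sigma^cG .
\end{aligned}
$$

Hence,

$$
\mathcal R=\frac{\mathbf L^2}{2p^2}+\sum_i\frac{2E_i+m_i-m_i\,\mathbf L\!\cdot\!\boldsymbol\sigma_i}{2m_i^2(E_i+m_i)}-\frac{1-x_1x_2}{4m_1m_2}\,(\Sigma-s_1s_2). \tag{36}
$$

In the bases (23), $\Sigma-s_1s_2=\mathrm{diag}(2\varepsilon,0)$, and

$$
\mathbf L\!\cdot\!\boldsymbol\sigma_{1,2}=\begin{pmatrix}-2&\sqrt j\\ \sqrt j&-1\end{pmatrix}\ \ (\varepsilon=+1),\qquad
\mathbf L\!\cdot\!\boldsymbol\sigma_{1,2}=\begin{pmatrix}0&\mp\sqrt j\\ \mp\sqrt j&-1\end{pmatrix}\ \ (\varepsilon=-1).
$$

Substituting these matrices, we obtain

$$
\mathcal R=\frac j{2p^2}+\frac1{m_1^2}+\frac1{m_2^2}+\frac{\varepsilon\,\mathcal Y}{2p^2m_1m_2},\qquad
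\mathcal Y=\begin{pmatrix}E_1E_2+\varepsilon m_1m_2-p^2&-\sqrt j\,(E_1m_2+\varepsilon E_2m_1)\\-\sqrt j\,(E_1m_2+\varepsilon E_2m_1)&0\end{pmatrix}.
$$

Equations (24) and (25) give $\mathcal T[L(L+1)]=4(\omega j+\mathcal Y)$. Therefore,

$$
\boxed{\;\mathcal D_2=\frac{\eta\coth\eta-1}{2p^2}\,J(J+1)+\Big(\frac{\eta}{\sinh\eta}-\varepsilon\Big)\frac{\mathcal Y}{2p^2m_1m_2}-\frac1{m_1^2}-\frac1{m_2^2}\;} \tag{37}
$$

This operator contains no radial derivative, so it acts on $f$ in the same way as on $G$.

## VII. RESULTS FOR SPECIFIC MATRIX ELEMENTS

### A. Equal masses

For the lowest-dimension operator in the channel ${}^{2S+1}L_J$, write

$$
\mathcal D_1f=\frac{\delta_1}m f+\cdots,\qquad \mathcal D_2f=\frac{\delta_2}{m^2}f+\cdots ,
$$

where the dots denote other operators. Expanding Eqs. (31) and (37) about $p=0$ gives the values in Table I.

For the S waves, Eq. (9) yields the relative ambiguities

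$$
\frac7{12}\frac{\Delta m}m=-\frac{7K\hat\Lambda}{9\beta_0m}\quad({}^3S_1),\qquad -\frac34\frac{\Delta m}m=\frac{K\hat\Lambda}{\beta_0m}\quad({}^1S_0). \tag{38}
$$

For the operators with an extra factor $\mathbf D^2/m^2$, we have $\mathcal D_1(-p^2/m^2)=1/m+\cdots$. Their ambiguity is therefore $-8K\hat\Lambda/(3\beta_0m)$ times the leading matrix element. These are the four results of Ref. [4].

The point $u=1$ does not appear in the list of infrared renormalons in Ref. [3]. Table I shows that it is absent in the ${}^3S_1$ channel at leading order in $v$, but that this is not a general rule. The ${}^1S_0$ matrix element and all four P-wave matrix elements have a $u=1$ renormalon.

### B. Checks

The spin dependence can be tested directly with NRQCD Feynman rules. The average of the triplet entries with weights $2J+1$, minus the singlet entry, receives a contribution only from the $\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$ part of magnetic-gluon exchange.

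At the quark pole, this exchange acts as the potential

$$
V(\mathbf q)=\frac{2\pi a\Sigma}{3m^2}\frac{\mathbf q^2}{\mathbf q^2+\lambda^2}.
$$

The contributions of the quark pole and of the gluon pole are, at lowest order in $p$,

$$
\begin{aligned}
-m\int\frac{d^3k}{(2\pi)^3}\frac{V(\mathbf k-\mathbf p)f(\mathbf k)}{k^2}&=\frac{a\lambda\,\Sigma f}{6m(2L+1)},\\
\frac{2\pi a\Sigma f}{3m^2}\int\frac{d^3l}{(2\pi)^3}\frac{\mathbf l^2}{2(\mathbf l^2+\lambda^2)^{3/2}}&\doteq\frac{a\lambda^2\ln\lambda^2}{4\pi}\frac{\Sigma f}{2m^2}.
\end{aligned} \tag{39}
$$

The difference must therefore be $2/[3(2L+1)]$ for $\delta_1$ and $2$ for $\delta_2$. Table I satisfies both conditions for every $L$.

The local QCD currents provide a second test, which does not use Secs. IV C, V or VI. For $\Gamma=\gamma_5$, the Dirac algebra gives $N/\mathcal A=-4\omega+2(d_1+d_2)$. For $\Gamma=1$, $\gamma^c\gamma_5$ and $\gamma^x\gamma^y$, it gives, after the azimuthal average,

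$$
\frac N{\mathcal A}=-4\omega+\Big(2+\frac{m^2}{p^2}\Big)(d_1+d_2-2l^2)+\big\{4l^2,\ 2l_\parallel^2,\ 0\big\}. \tag{40}
$$

We insert Eqs. (14), (15), (17) and (19) and let $p\to0$. For the four currents, the relative coefficients of $a\lambda/m$ are $-\frac38$, $-\frac58$, $\frac5{24}$ and $\frac38$. Those of $a\lambda^2\ln\lambda^2/(4\pi m^2)$ are $-2$, $-\frac83$, $-\frac23$ and $-\frac23$.

These currents project onto ${}^1S_0$, ${}^3P_0$, ${}^3P_1$ and ${}^1P_1$. Each has $g/2=h$ in Eq. (41) below, so the coefficients must equal the entries of Table I, as they do.

### C. Short-distance coefficients

Suppose that the tree amplitude in the lowest orbital wave for a given $J^P$ is proportional to $m^gv^L(1+hv^2+\cdots)$, where $v=p/E$ and $E=E_1=E_2$. Let $C$ be the threshold ratio of the corrected amplitude to the tree amplitude evaluated with the pole mass.

By Sec. V, the linear term in $C$ follows from Eq. (31) if its first term is replaced by $\frac12\partial/\partial m$ at fixed $W$, acting on $\mathcal A$. Since $\partial v^2/\partial m=-2m/E^2$, the $u=1/2$ ambiguity is

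$$
\Delta C=-2\Big(\delta_1+\frac g2-h\Big)\frac{\Delta m}m . \tag{41}
$$

Consider two-photon decay, with $\theta$ the angle between $\mathbf p$ and the photon axis. The spin-triplet tree amplitudes for total helicity 0 and 2 are

$$
G_0\propto\frac{v\sqrt{1-v^2}\;\boldsymbol\sigma\!\cdot\!\hat{\mathbf p}}{1-v^2\cos^2\theta},\qquad
G_2\propto\frac{v\,\boldsymbol\epsilon\!\cdot\!\hat{\mathbf p}\,\big[\boldsymbol\sigma\!\cdot\!\boldsymbol\epsilon-(1-\sqrt{1-v^2})\,\boldsymbol\sigma\!\cdot\!\hat{\mathbf p}\;\boldsymbol\epsilon\!\cdot\!\hat{\mathbf p}\big]}{1-v^2\cos^2\theta},
$$

where $\boldsymbol\epsilon$ is the circular polarization vector. Both have $g=0$. Projection onto ${}^3P_0$ gives $h=\frac13-\frac12=-\frac16$, and projection onto ${}^3P_2$ gives $h=\frac15-\frac15=0$. Hence,

$$
\Delta C_{\chi_{c0}\to\gamma\gamma}=\frac{11}{12}\frac{\Delta m}m,\qquad \Delta C_{\chi_{c2}\to\gamma\gamma}=-\frac{43}{20}\frac{\Delta m}m . \tag{42}
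$$

The leading renormalon does not cancel in the ratio of the two coefficients. Correspondingly, the ratio of the ${}^3P_2$ and ${}^3P_0$ matrix elements, which is often fixed by heavy-quark spin symmetry, has the relative ambiguity $(17/5)\Delta m/m$.

### D. Unequal masses

For the leading S-wave operators of the $B_c$ system, Eqs. (31) and (37) reduce at $p=0$ to

$$
\begin{aligned}
{}^1S_0:&\quad \mathcal D_1=-\frac{m_1^2+m_1m_2+m_2^2}{4Mm_1m_2}, & \mathcal D_2&=-\frac12\Big(\frac1{m_1}+\frac1{m_2}\Big)^2,\\
{}^3S_1:&\quad \mathcal D_1=-\frac{m_1^2+m_1m_2+m_2^2}{4Mm_1m_2}+\frac4{3M}, & \mathcal D_2&=-\frac12\Big(\frac1{m_1}-\frac1{m_2}\Big)^2.
\end{aligned} \tag{43}
$$

Thus, the $u=1$ renormalon reappears in the ${}^3S_1$ channel when the masses differ.

The time component of the axial current has $f=1-p^2M^2/(8m_1^2m_2^2)+\cdots$, for which $\mathcal D_1f=1/(4M)$ at $p=0$. The coefficient of the $B_c$ decay constant therefore has the ambiguity

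$$
\Delta C_{B_c}=-\frac{\Delta m}{2(m_b+m_c)} . \tag{44}
$$

All terms of order $\Lambda_{\rm QCD}/m_c$ have canceled at $u=1/2$, although they are present in the individual matrix elements.

## VIII. RENORMALONS IN THE GREMM-KAPUSTIN RELATION

The operators $i\partial_0\mathcal O_f$ and $\mathcal O_{Wf}$, with $W=W(p)$, have the same tree-level matrix elements. By the equations of motion, they differ only by field-strength operators. Up to such operators, a quarkonium state of mass $M_H$ therefore satisfies

$$
\langle\mathcal O_{Wf}\rangle=M_H\langle\mathcal O_f\rangle . \tag{45}
$$

In dimensional regularization, $W$ contains the pole masses. Equation (45) is the Gremm-Kapustin relation [16], extended to higher orders in $v$ in the manner of Ref. [17].

Equations (31) and (37) give

$$
[\mathcal D_1,W]=-\frac12\Big(\frac{m_1}{E_1}+\frac{m_2}{E_2}\Big)=-\frac12\sum_i\frac{\partial W}{\partial m_i},\qquad [\mathcal D_2,W]=0 . \tag{46}
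$$

By Eq. (9), the first commutator cancels the ambiguity that $W$ inherits from the pole masses. The second agrees with the absence of a $u=1$ pole in those masses. Hence, the two sides of Eq. (45) have equal ambiguities at $u=1/2$ and $u=1$, for every $f$.

We can use Eq. (45) to sum the velocity expansion by setting $W=M_H$. For example, take the lowest-dimension spin-singlet operator with orbital angular momentum $L$ and equal masses. With $E=M_H/2$, its $u=1/2$ ambiguity is

$$
\frac{\Delta\langle\mathcal O_f\rangle}{\langle\mathcal O_f\rangle}=\frac{\Delta m}{E(E+m)}\Big[L(2E+m)-\frac{3E^2+Em-m^2}{2m}\Big]. \tag{47}
$$

## IX. SUMMARY AND DISCUSSION

In the bubble-chain model, every renormalon at $u>0$ in the coefficient of a color-singlet quark-antiquark operator is a simple pole, and it cancels against the NRQCD matrix elements. The first two residues are fixed by the on-shell tree amplitude through the operators $\mathcal D_1$ and $\mathcal D_2$, which we have obtained for all partial waves, arbitrary masses, and all orders in $v$. One can therefore find the two leading ambiguities for a new process without a loop calculation.

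The $u=1/2$ ambiguities depend strongly on $J$. Spin-symmetry relations among P-wave matrix elements are ambiguous at order $\Lambda_{\rm QCD}/m$, and ratios of the corresponding coefficients retain the leading renormalon. Because every $u=1/2$ residue is a known multiple of the pole-mass residue, a subtraction that is defined for the pole mass extends to all of these operators through Eq. (9).

Our results have three limitations.

1. We have not computed the mixing into field-strength operators, which requires external gluons, or the ambiguities of color-octet operators.
2. From $u=3/2$ on, the tensors $S_i^{\mu\nu}$ and higher gluon vertices can enter. For those renormalons we have given a finite procedure rather than a closed form.
3. The residues are those of the bubble-chain model, and they receive corrections beyond leading order in $1/N_f$. The large two-loop terms in quarkonium decay coefficients, which Ref. [18] attributes to a different mechanism, lie outside this model.

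## TABLE

**TABLE I.** Diagonal mixing coefficients of the lowest-dimension operators for equal masses. The relative ambiguity of a matrix element is $2\delta_1\Delta m/m$ at $u=1/2$ and $KC_F\delta_2\hat\Lambda^2/(2\beta_0m^2)$ at $u=1$.

| Channel | $\delta_1$ | $\delta_2$ |
|---|---|---|
| ${}^1L_L$ | $\frac{6L-3}{8}$ | $\frac23L(L+1)-2$ |
| ${}^3L_{L-1}$ | $\frac{6L-3}{8}-\frac{3L-1}{2(2L-1)}$ | $\frac23L(L-2)-2$ |
| ${}^3L_L$ | $\frac{6L-3}{8}-\frac{1}{2(2L+1)}$ | $\frac23L(L+1)-2$ |
| ${}^3L_{L+1}$ | $\frac{6L-3}{8}+\frac{3L+4}{2(2L+3)}$ | $\frac23L(L+4)$ |
| ${}^1S_0$ | $-3/8$ | $-2$ |
| ${}^3S_1$ | $7/24$ | $0$ |
| ${}^1P_1$ | $3/8$ | $-2/3$ |
| ${}^3P_0$ | $-5/8$ | $-8/3$ |
| ${}^3P_1$ | $5/24$ | $-2/3$ |
| ${}^3P_2$ | $43/40$ | $10/3$ |
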